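# Quasi-open sets and the commutant of multiplication by $z$ on $R^t(K,\mu)$, $0<t<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that if $1\le t<\infty$ and $R^t(K,\mu)$ is pure, then $R^t(K,\mu)\cap L^\infty(\mu)\cong H^\infty(\mathcal R)$ for some Borel set $\mathcal R$. We extend this to all $t>0$. We show that the set can be taken quasi-open for analytic capacity, that it is then essentially unique, and that the algebra consists of all bounded quasi-holomorphic functions on it. For $t\ge1$ we determine exactly which sets occur for a given $K$. The proofs rest on a classification of weak-star closed algebras that does not refer to rational generators. One consequence is Thomson's theorem for $0<t<1$.

## 1. Introduction

All measures are finite and compactly supported in $\mathbb C$, except area measure $m$. The abbreviation "a.e." refers to $m$ unless another measure is named. The Cauchy transform is
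$$\hat\nu(\lambda)=\frac1\pi\int\frac{d\nu(z)}{\lambda-z},\qquad\text{so that}\quad \bar\partial\hat\nu=\nu .$$
For an integrable function $k$, we write $\hat k$ for the transform of $k\,m$.

Let $\mu\ne0$ be a positive measure on a compact set $K$. Let $R^t(K,\mu)$ be the closure in $L^t(\mu)$ of $\operatorname{Rat}(K)$, the rational functions with poles off $K$. A subspace of $L^t(\mu)$, $0<t\le\infty$, is *pure* if it contains no $L^t(\mu|_\Delta)$ with $\mu(\Delta)>0$. A point of $\operatorname{int}K$ is an *analytic bounded point evaluation* (abpe) if, for some $M$, it has a neighbourhood on which $|q|\le M\|q\|_{L^t(\mu)}$ for all $q\in\operatorname{Rat}(K)$.

For a bounded measurable set $D$, let $H(D)$ consist of the functions that are bounded and analytic off some compact subset of $\mathbb C\setminus D$. Let $H^\infty(D)$ be the weak-star closure of $H(D)$ in $L^\infty(m|_D)$. An *isomorphism* will always mean an isometric algebra isomorphism that is a weak-star homeomorphism and takes $z$ to $z$.

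### Known results

Thomson [Th] described the closure $P^t(\mu)$ of the polynomials for $1\le t<\infty$. Conway–Elias [CE] and Brennan [Br] treated $R^t(K,\mu)$ under conditions on $K$. Chaumat treated the weak-star closure $R^\infty(K,\mu)$; see [Co, Ch. VI]. The best result for general $K$ is the following; see also Conway–Yang [CY].

> **Theorem (Yang [Y1, Theorem 1.1]).** Let $1\le t<\infty$ and let $R^t(K,\mu)$ be pure. There are a Borel set $\mathcal R\subset K$ with $\operatorname{spt}\mu\subset\overline{\mathcal R}$ and an isomorphism $\rho:R^t(K,\mu)\cap L^\infty(\mu)\to H^\infty(\mathcal R)$ fixing $\operatorname{Rat}(K)$. For $g\perp R^t(K,\mu)$, one has $\widehat{g\mu}=0$ a.e. off $\mathcal R$ and $\widehat{fg\mu}=\rho(f)\widehat{g\mu}$ a.e.

The papers [CY, Y1] also show, up to sets of zero analytic capacity, that $\mathcal R$ has full capacitary density at its points, that $\rho(f)$ is continuous in capacitary density, and that $\mathcal R\cap\operatorname{int}K$ is the set of abpe's. In [Y2], Yang gives a Vitushkin-type integral test for membership in $H^\infty(D)$. Invertibility criteria for functions in $R^\infty(K,\mu)$ are in [Y2, Y3]. Putinar [Pu] recently extended Thomson's existence theorem to open Riemann surfaces. All of this work assumes $t\ge1$.

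### Definitions

For compact $X$, the analytic capacity $\gamma(X)$ is the supremum of $|f'(\infty)|$ over functions $f$ analytic and bounded by $1$ off $X$. For open sets, take the supremum over compact subsets. For arbitrary sets, take the infimum over open supersets; this is consistent for compact sets. "Quasi-everywhere" (q.e.) means off a $\gamma$-null set.

A *nest* is an increasing sequence of closed sets $Y_n$ with $\gamma(\mathbb C\setminus Y_n)\to0$. For compact $L$, let $R(L)$ be the uniform closure of $\operatorname{Rat}(L)$.

- A set $\Omega$ is *quasi-open* if, for some nest, each $\Omega\cap Y_n$ is relatively open in $Y_n$. Equivalently, $\Omega\cup G$ is open for open sets $G$ of arbitrarily small capacity.
- A function $F$ defined q.e. on such a set is *quasi-holomorphic* if, for some nest, $F|_L\in R(L)$ for all $n$ and all compact $L\subset\Omega\cap Y_n$.
- A sequence converges *quasi-locally uniformly* if, for some nest, it converges uniformly on all such $L$.

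Write $\mathcal O(\Omega)$ for the quasi-holomorphic functions, identified when equal q.e., and $\mathcal O_b(\Omega)$ for the bounded ones. These notions are analogues, for analytic capacity, of the quasi-open sets and finely holomorphic functions of Fuglede's fine potential theory.

### Results

**Theorem A.** *Let $0<t<\infty$ and let $R^t(K,\mu)$ be pure. Put $A=R^t(K,\mu)\cap L^\infty(\mu)$. There are a quasi-open Borel set $\Omega\subset K$ with $\operatorname{spt}\mu\subset\overline\Omega$, and an injective linear map $\rho:R^t(K,\mu)\to\mathcal O(\Omega)$ fixing $\operatorname{Rat}(K)$, such that:*

1. *$\rho$ is an isomorphism of $A$ onto $H^\infty(\Omega)=\mathcal O_b(\Omega)$. The existence of such an isomorphism determines the quasi-open set $\Omega$ up to a $\gamma$-null set.*
2. *If $f\in A$ and $g\in L^1(\mu)$ annihilates $A$, then $\widehat{g\mu}=0$ a.e. off $\Omega$ and $\widehat{fg\mu}=\rho(f)\widehat{g\mu}$ a.e.*
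3. *If $q_n\in\operatorname{Rat}(K)$ and $q_n\to f$ in $L^t(\mu)$, then a subsequence converges to $\rho(f)$ quasi-locally uniformly on $\Omega$.*
4. *$\Omega\cap\operatorname{int}K$ coincides q.e. with the set of abpe's.*

The next theorem shows that, in Yang's range of exponents, this description of $\Omega$ is complete. In it and in Theorem C we exclude $\gamma$-null sets $\Omega$, which correspond to $\mu=0$.

**Theorem B.** *Fix a compact set $K$ and $1\le t<\infty$. A quasi-open set $\Omega\subset K$ arises in Theorem A for some $\mu$, up to a $\gamma$-null set, if and only if $\Omega\cap\operatorname{int}K$ coincides q.e. with an open set $U\subset\operatorname{int}K$ such that $\operatorname{int}K\setminus U$ has no compact component. In particular, if $K$ has no interior, every quasi-open subset of $K$ occurs.*

For $t<1$ we prove only that this condition is necessary.

Both theorems depend on an abstract classification. Call a weak-star closed subalgebra $A\subset L^\infty(\mu)$ containing $1$ and $z$ *planar* if, for a.e. $\lambda\in\mathbb C$, the weak-star closure $I_\lambda$ of $(z-\lambda)A$ has codimension at most one in $A$. For example, $R^\infty(K,\mu)$ is planar, because $\operatorname{Rat}(K)=\mathbb C+(z-\lambda)\operatorname{Rat}(K)$.

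**Theorem C.**

1. *Every pure planar algebra is isomorphic to $H^\infty(\Omega)$ for some bounded quasi-open $\Omega$.*
2. *For every bounded quasi-open $\Omega$, the algebra $H^\infty(\Omega)$ is pure and planar, and equals $\mathcal O_b(\Omega)$.*
3. *For such sets, $H^\infty(\Omega_1)$ and $H^\infty(\Omega_2)$ are isomorphic if and only if $\Omega_1=\Omega_2$ q.e.*

Theorem A contains Yang's theorem. The new points are the range $0<t<1$, quasi-openness and uniqueness, the local description of the algebra, the convergence statement A(3), the converse in Theorem B, and the classification in Theorem C.

The proofs do not use the results of [CY, Y1–Y3], although we borrow ideas from them where indicated. A Calderón–Zygmund argument (§3) lets us replace $\mu$ by area measure. After that, the relevant Cauchy transforms are quasi-continuous, and no analysis of jumps across Lipschitz graphs is needed.

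## 2. Capacity

The letters $C,c$ denote positive constants, and $B(a,r)$ is an open disc. We use the elementary facts $\gamma(B(a,r))=r$, $m(S)\le4\pi\gamma(S)^2$, and $\gamma(X)\ge\frac14\operatorname{diam}X$ for continua [Ga, Ch. VIII]. We also use three theorems of Tolsa ([T1]; see [T2, Theorem 6.1, Corollary 6.3, Proposition 4.16]).

- **(T1)** $\gamma(\bigcup_jS_j)\le C\sum_j\gamma(S_j)$ for countable unions. With our definition, the general case follows from the case of open sets.
- **(T2)** Every compact $X$ carries a positive measure $\eta$ with $\|\eta\|=\pi\gamma(X)$ and $\|\hat\eta\|_{L^\infty(m)}\le C$.
- **(T3)** Let $\mathcal C_*\nu(x)=\sup_{r>0}\big|\int_{|z-x|>r}(z-x)^{-1}d\nu\big|$. If $\mathcal C_*\nu>s$ on a compact set $X$, then $\gamma(X)\le C\|\nu\|/s$.

By (T1), countably many nests have a common refinement, meaning a nest each of whose members lies in some member of every given nest. We can also make the refinement avoid a given $\gamma$-null set. We do both without comment.

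It follows that quasi-open sets are stable under countable unions, finite intersections and $\gamma$-null changes, and that each agrees q.e. with a $\sigma$-compact subset. Also, $\mathcal O(\Omega)$ is an algebra closed under quasi-locally uniform limits. Membership in $R(L)$ is a local property by Bishop's localization theorem [Ga, Ch. II]. Hence a function that is quasi-holomorphic on each of countably many quasi-open sets is quasi-holomorphic on their union.

Fix a smooth, radially non-increasing probability density $\phi$, supported in the closed unit disc and positive on $\overline{B(0,1/2)}$. Put $\phi_r=r^{-2}\phi(\cdot/r)$.

Define the lower semicontinuous functions
$$M_1\nu(x)=\sup_{r>0}\frac{|\nu|(B(x,r))}r,\qquad N\nu(x)=M_1\nu(x)+\sup_{r>0}\frac1{r^2}\int_{B(x,r)}|\hat\nu|\,dm .$$
Splitting $\nu$ at distance $2r$ from $x$ gives $N\nu\le C(M_1\nu+\mathcal C_*\nu)$. The $5r$-covering lemma and (T1) give $\gamma\{M_1\nu>s\}\le C\|\nu\|/s$. Together with (T3), this yields
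$$\gamma\{N\nu>s\}\le C\|\nu\|/s. \tag{2.1}$$

The first lemma is the classical Garabedian–Havinson duality.

**Lemma 2.1.** *If $G$ is bounded and open, there is a measure $\sigma$ supported off $G$ with $\|\sigma\|\le\pi\gamma(G)$ and $\hat\sigma=1$ on $G$.*

*Proof.* Let $D$ be a large closed disc. Suppose $q$ is rational, has all its poles in $G$, and vanishes at $\infty$. If $M>\|q\|_{D\setminus G}$, then $\{|q|\ge M\}$ is a compact subset of $G$. Hence $|q'(\infty)|\le\gamma(G)\|q\|_{D\setminus G}$. By Hahn–Banach there is a measure $\sigma$ on $D\setminus G$, of norm at most $\pi\gamma(G)$, with $\int q\,d\sigma=-\pi q'(\infty)$. Take $q=1/(z-\lambda)$ with $\lambda\in G$. ∎

**Lemma 2.2.** *Let $(Y_n)$ be a nest and $G_n=\mathbb C\setminus Y_n$. For q.e. $\lambda$,*
$$\lim_{n\to\infty}\ \limsup_{r\to0}\ \gamma(G_n\cap B(\lambda,r))/r=0 .$$
*Consequently, if $\Omega$ is quasi-open, then $\gamma(B(\lambda,r)\setminus\Omega)=o(r)$ for q.e. $\lambda\in\Omega$. In particular, a quasi-open set of zero area is $\gamma$-null.*

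*Proof.* The assertion is local, so intersect the $G_n$ with a large disc and take measures $\sigma_n$ from Lemma 2.1. Fix a small $s>0$. By (2.1), q.e. $\lambda$ satisfies $N\sigma_n(\lambda)\le s$ for some $n$.

For such $\lambda$ and $n$, write $\sigma_n=\sigma'+\sigma''$, where $\sigma'$ is the restriction to $B(\lambda,2r)$. Then $\|\sigma'\|\le2sr$, and the mean of $|\widehat{\sigma''}|$ over $B(\lambda,2r)$ is at most $Cs$. By analyticity, $|\widehat{\sigma''}|\le Cs\le\frac12$ on $B(\lambda,r)$. Thus $|\widehat{\sigma'}|\ge\frac12$ on the open set $G_n\cap B(\lambda,r)$. By (2.1), this set has capacity at most $Csr$. As the $G_n$ decrease, the first assertion follows.

If $\lambda\in\Omega$ and $\Omega\cup G_n$ is open, then $B(\lambda,r)\setminus\Omega\subset G_n$ for small $r$. This gives the second assertion. The third follows from $m\le4\pi\gamma^2$. ∎

Call $F$ *quasi-continuous* on a quasi-open set $\Omega$ if it is continuous on each $\Omega\cap Y_n$ for some nest. Then $\{|F|>M\}$ is quasi-open, so $|F|\le M$ a.e. implies $|F|\le M$ q.e. In particular, quasi-continuous functions that agree a.e. agree q.e., and $\mathcal O_b(\Omega)$ embeds in $L^\infty(m|_\Omega)$.

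Let $k\in L^1(m)$ have compact support, and let bounded compactly supported functions $k_n$ tend to $k$ in $L^1$. Pass to a subsequence with $\|k_{n+1}-k_n\|_1\le4^{-n}$. The functions $\hat k_n$ are continuous and vanish at infinity. By (2.1), the open set $\{|\hat k_{n+1}-\hat k_n|>2^{-n}\}$ has capacity at most $C2^{-n}$. We conclude:

- **(Q)** A subsequence of $\hat k_n$ converges, uniformly on each member of some nest, to a quasi-continuous version of $\hat k$.

From now on $\hat k$ denotes this version. Taking the $k_n$ to be mollifications of $k$ shows that $|\hat k|\le CN(km)$ q.e. Applying Fubini's theorem to $k_n$ and passing to the limit gives
$$\int k\,\hat\eta\,dm=-\int\hat k\,d\eta \tag{2.2}$$
whenever $\eta$ is supported in a member of the nest in (Q) and $\hat\eta\in L^\infty(m)$.

**Lemma 2.3.** *Let $k\in L^1(m)$ have compact support, let $F\in L^\infty(m)$, and suppose $\widehat{Fk}=F\hat k$ a.e. Then $F$ has a quasi-holomorphic version on the quasi-open set $\{\hat k\neq0\}$.*

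*Proof.* On this set replace $F$ by $\widehat{Fk}/\hat k$. Choose $k_n,l_n\in C_c^\infty$ tending in $L^1$ to $k$ and $Fk$, with transforms converging uniformly on the members of a nest $(Y_p)$. Fix $p$ and consider the compact set $L_p=Y_p\cap\{|\hat k|\ge1/p\}$.

For large $n$, choose $F_n\in C_c^\infty$ equal to $\hat l_n/\hat k_n$ near $L_p$. Then $F_n\to F$ uniformly on $L_p$, and
$$\beta_n:=\chi_{L_p}\bar\partial F_n=\chi_{L_p}\,(l_n-F_nk_n)/\hat k_n\longrightarrow0\quad\text{in }L^1 .$$
The function $F_n-\hat\beta_n$ is the transform of a bounded function vanishing on $L_p$, so it belongs to $R(L_p)$. By (Q), a subsequence of $\hat\beta_n$ tends to $0$ uniformly on each member of a nest $(Y^p_i)_i$. Hence $F\in R(L_p\cap Y_i^p)$ for all $i$.

A common refinement of $(Y_p)$ and all the nests $(Y^p_i)_i$ has the required property, because every compact subset of $Y_p\cap\{\hat k\ne0\}$ lies in some $L_{p'}$. ∎

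## 3. A range theorem for Cauchy transforms

The next result is in the spirit of Poltoratski's theorem on quotients of Cauchy integrals on the circle. It uses no analytic capacity.

**Proposition 3.1.** *Let $\nu$ be a complex measure, $f\in L^\infty(|\nu|)$, and let $F$ be a measurable function on $\mathbb C$ with values in a compact set $Z$. If*
$$\widehat{f\nu}=F\hat\nu\quad\text{and}\quad\widehat{f^2\nu}=F^2\hat\nu\qquad\text{a.e.},$$
*then $f\in Z$ $|\nu|$-almost everywhere.*

*Proof.* Put $u_j=\widehat{f^j\nu}$ and $\Delta u_j=u_j(y)-u_j(x)$ for $j=0,1,2$. Since $u_j=F^ju_0$, direct expansion gives, for all $x,y$ outside a set of zero area,
$$\Delta u_2-(F(x)+F(y))\,\Delta u_1+F(x)F(y)\,\Delta u_0=0. \tag{3.1}$$

*The absolutely continuous part.* The transform of any measure $\sigma$ is $L^1$-differentiable a.e. [ABC]. That is, for a.e. $x$ there is a real-affine map $P$ with $P(x)=\hat\sigma(x)$ and $\int_{B(x,r)}|\hat\sigma-P|\,dm=o(r^3)$. Since $\sigma*\phi_r=\hat\sigma*\bar\partial\phi_r$, we have $\bar\partial P=(d\sigma/dm)(x)$ for a.e. $x$.

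Let $P_j$ be these maps for $u_j$, at a point $x$ where $F$ is also approximately continuous. Then (3.1) gives $dP_2-2F(x)\,dP_1+F(x)^2dP_0=0$. Taking $\bar\partial$-components yields $(f-F)^2\,d\nu/dm=0$ a.e. This proves the assertion for the absolutely continuous part of $\nu$.

*The singular part.* For a measure $\sigma$, with singular part $\sigma_{\rm sing}$, put
$$D\sigma(x)=\sup_{r>0}\ r^{-5}\iint_{B(x,r)^2}|\hat\sigma(y)-\hat\sigma(w)|\,dm(y)\,dm(w).$$
We claim that for every bounded open set $V$,
$$c\,|\sigma_{\rm sing}|(V)\le\limsup_{s\to\infty}\ s\,m\{x\in V:D\sigma(x)>s\}\le C\,|\sigma|(\overline V). \tag{3.2}$$

Let $M$ be the Hardy–Littlewood maximal operator and $S_*$ the maximal singular integral with kernel $z^{-2}$. Split $\sigma$ at distance $2r$ from $x$. The transform of the near part has mean modulus at most $CrM\sigma(x)$ on $B(x,r)$. The transform of the far part has derivative at most $C(S_*\sigma+M\sigma)(x)$ there. Hence $D\sigma\le C(M\sigma+S_*\sigma)$.

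The classical weak-type inequalities for measures now give $m\{D\sigma>s\}\le C\|\sigma\|/s$. The part of $\sigma$ outside any neighbourhood of $\overline V$ contributes a bounded amount to $D\sigma$ on $V$. This proves the upper bound in (3.2).

For the lower bound, $\int\bar\partial\phi_r\,dm=0$ gives
$$|\sigma*\phi_r(x)|\le C\,D\sigma(y)\qquad(y\in B(x,r)).$$
By differentiation of measures, at $|\sigma_{\rm sing}|$-almost every $x$ we have, as $r\to0$,
$$|\sigma|*\phi_r(x)\to\infty\qquad\text{and}\qquad\frac{|\sigma*\phi_r(x)|}{|\sigma|*\phi_r(x)}\to1 .$$
Choose a compact set $X\subset V$ of such points with $|\sigma|(X)\ge\frac12|\sigma_{\rm sing}|(V)$, and $r_0<\operatorname{dist}(X,\mathbb C\setminus V)$, so that the ratio is at least $\frac12$ for $x\in X$ and $r<r_0$.

If $s$ is large, then by continuity each $x\in X$ has a radius $r_x<r_0$ with $|\sigma|*\phi_{r_x}(x)=s$. Thus $D\sigma>cs$ on $B(x,r_x)$, and $|\sigma|(B(x,r_x/2))\le Csr_x^2$. Select disjoint discs $B(x_i,r_{x_i}/10)$ whose fivefold enlargements cover $X$. Then
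$$|\sigma|(X)\le Cs\sum_i r_{x_i}^2\le Cs\,m\{x\in V:D\sigma(x)>cs\},$$
which proves (3.2).

Suppose now that $d=\operatorname{dist}(0,Z)>0$. Dividing (3.1) by $F(x)F(y)$ gives
$$D\nu\le2d^{-1}D(f\nu)+d^{-2}D(f^2\nu).$$
By (3.2) and regularity, $|\nu_{\rm sing}|\le C(|f|/d+|f|^2/d^2)\,|\nu|$ as measures. Hence $|f|\ge cd$ $|\nu_{\rm sing}|$-almost everywhere.

The hypotheses are unchanged if we replace $f,F,Z$ by $f-a,F-a,Z-a$. So no $a\notin Z$ lies in the $|\nu_{\rm sing}|$-essential range of $f$. ∎

## 4. Approximation of quasi-holomorphic functions

We use Vitushkin's localization method with bounded Cauchy transforms as building blocks, as Yang does in [Y2]. A nearest-neighbour pairing replaces the grouping scheme of Paramonov used there.

**Proposition 4.1.** *Let $\Omega$ be bounded and quasi-open, let $F\in\mathcal O_b(\Omega)$, and let $(Y_n)$ be any nest. Then $F$ is the weak-star limit in $L^\infty(m|_\Omega)$ of a sequence of linear combinations of bounded transforms $\hat\eta$, where each $\eta$ is supported in a compact subset of some $Y_n\setminus\Omega$.*

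*Proof.* Assume $|F|\le1$ and put $F=0$ off $\Omega$. Refine the nest so that it exhibits $\Omega$ as quasi-open and $F$ as quasi-holomorphic. For $\varphi\in C_c^\infty$ and bounded $u$, put $T_\varphi u=\varphi u-\widehat{u\bar\partial\varphi}$, so that $\bar\partial T_\varphi u=\varphi\bar\partial u$. If $\varphi$ is supported in a closed disc $B$ of radius $r$, then $\|T_\varphi u\|_\infty\le Cr\|\bar\partial\varphi\|_\infty\|u\|_\infty$.

**Step 1: a coefficient estimate.** For such $\varphi$ we show that
$$\Big|\int F\,\bar\partial\varphi\,dm\Big|\le Cr\|\bar\partial\varphi\|_\infty\,\gamma(B\setminus\Omega). \tag{4.1}$$
Given $0<\varepsilon<1$, choose $n$ and an open set $V\supset(B\setminus\Omega)\cup(\mathbb C\setminus Y_n)$ with $\gamma(V)\le C\gamma(B\setminus\Omega)+\varepsilon$. Choose a rational $q$ with $|q-F|<\varepsilon$ on $B\setminus V$. Let $u=q$ on a neighbourhood of $B\setminus V$ where $|q|<2$, and $u=0$ elsewhere.

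Then $T_\varphi u$ is analytic off a compact subset of $V$, and its derivative at infinity is $-\frac1\pi\int u\bar\partial\varphi\,dm$. So $|\int u\bar\partial\varphi\,dm|\le Cr\|\bar\partial\varphi\|_\infty\gamma(V)$. Moreover,
$$\int_B|F-u|\,dm\le\varepsilon\pi r^2+3m(B\cap V)\le\varepsilon\pi r^2+12\pi r\gamma(V).$$
Letting $\varepsilon\to0$ proves (4.1).

**Step 2: localization.** For $0<\delta<1$, take a smooth partition of unity $(\varphi_a)_{a\in\delta\mathbb Z^2}$, with $\varphi_a$ supported in $B_a=\overline{B(a,\delta)}$ and $|\bar\partial\varphi_a|\le C/\delta$. Keep only those $a$ for which $B_a$ meets $\overline\Omega$. Put $f_a=T_{\varphi_a}F$ and $\alpha_a=\gamma(B_a\setminus\Omega)\le\delta$. Then $F=\sum f_a$, and
$$\|f_a\|_\infty\le C,\qquad |f_a(z)|\le\frac{C\alpha_a}{|z-a|}\ \ (|z-a|\ge2\delta),\qquad\int_{B(a,R)}|f_a|\,dm\le C\alpha_aR\ \ (R\ge\delta). \tag{4.2}$$
The second bound is (4.1) for the test function $w\mapsto\varphi_a(w)/(z-w)$. For the third, take $\psi\in C_c^\infty(B(a,R))$ with $|\psi|\le1$. Then $\int f_a\psi\,dm=\int F\bar\partial(\varphi_a\hat\psi)\,dm$ and $|\bar\partial(\varphi_a\hat\psi)|\le CR/\delta$, so (4.1) applies again. In particular, we may discard all $a$ with $\alpha_a=0$.

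By (T1), for large $n$ the compact set $B_a\cap Y_n\setminus\Omega$ has capacity at least $c\alpha_a$. By (T2), it carries a positive measure $\eta_a$ of mass $\pi\alpha_a$ whose transform $h_a$ satisfies the bounds (4.2). Let $b_a\in B_a$ be the barycentre of $\eta_a$.

The function $g_a=f_a-\alpha_a^{-1}f_a'(\infty)h_a$ also satisfies (4.2). By Cauchy's estimates, for $|z-a|\ge4\delta$,
$$g_a(z)=\frac{c_a}{(z-a)^2}+O\Big(\frac{\alpha_a\delta^2}{|z-a|^3}\Big),\qquad|c_a|\le C\alpha_a\delta .$$

**Step 3: pairing.** Say that $a$ has *level* $j\ge0$ if $2^{-j-1}\delta<\alpha_a\le2^{-j}\delta$. Put two points in the same *class* if they have the same level and are congruent modulo $4\delta\mathbb Z^2$. There are at most $16$ classes of each level.

If $a$ is alone in its class, put $e_a=g_a$. Otherwise let $a'$ be a nearest other point of its class, let $r_a=|a-a'|\ge4\delta$, and put
$$e_a=g_a-\frac{c_a}{b_{a'}-b_a}\Big(\frac{h_{a'}}{\alpha_{a'}}-\frac{h_a}{\alpha_a}\Big).$$
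Here $|b_{a'}-b_a|\ge r_a/2$. For $|z-a|\ge2r_a$, the expression in parentheses equals $(b_{a'}-b_a)(z-a)^{-2}+O(r_a^2|z-a|^{-3})$. Therefore
$$|e_a|\le|g_a|+\frac{C\delta}{r_a}(|h_a|+|h_{a'}|),\qquad|e_a(z)|\le\frac{C\alpha_a\delta r_a}{|z-a|^3}\ \ (|z-a|\ge2r_a). \tag{4.3}$$
With (4.2), this gives $\|e_a\|_{L^1(m)}\le C\alpha_ar_a$. Within one class, the discs $B(a,r_a/2)$ are disjoint.

Since $F-\sum e_a$ is a linear combination of the $h_a$, it suffices to prove two things: that $\sum|e_a|\le C$, and that $\sum e_a\to0$ in $L^1(X)$ as $\delta\to0$ for each compact $X\subset\Omega$.

**Step 4: boundedness.** Fix $z$ and a class of level $j$. Put $\kappa=1$ if the class has a point within distance $2\delta$ of $z$, and $\kappa=2^{-j}$ otherwise. The sum of $\kappa$ over all classes is at most $C$. Every $a$ in the class satisfies $\alpha_a\le\kappa\delta$ and $|g_a(z)|+|h_a(z)|\le C\kappa$.

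A one-point class therefore contributes at most $C\kappa$. In any other class, at most one $a$ has $|z-a|<r_a/2$, and it contributes at most $C\kappa$. For the remaining $a$, (4.2) and (4.3) give
$$|e_a(z)|\le\frac{C\kappa\,\delta\,r_a^2}{(r_a+|z-a|)^3}\le C\kappa\int_{B(a,r_a/2)}\frac{\delta\,dm(w)}{(\delta+|z-w|)^3}.$$
By disjointness, these terms sum to at most $C\kappa$. Hence $\sum|e_a(z)|\le C$.

**Step 5: convergence.** Constants may now depend on $\operatorname{diam}\Omega$. Fix a compact $X\subset\Omega$, a number $M\geq4$, and an open set $G$ with $\Omega\cup G$ open. Split the terms into four groups.

- The one-point classes have total $L^1(\Omega)$-norm at most $C\sum_j2^{-j}\delta\le C\delta$.
- A term of level $j$ with $r_a>M\delta$ has $L^1$-norm at most $C2^{-j}r_a^2/M$. Since $\sum r_a^2\le C$ in each class, these terms total at most $C/M$.
- Consider the terms with $r_a\le M\delta$ and $B_a\not\subset\Omega\cup G$. For small $\delta$, their centres are at distance at least $\tau$ from $X$, where $\tau>0$ is independent of $\delta$. There are at most $C\delta^{-2}$ of them, so by (4.3) their sum on $X$ is at most $CM\delta/\tau^3$.
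- For the remaining terms, $r_a\le M\delta$ and $\operatorname{spt}\eta_a\subset G$. The corresponding sum $\delta\sum h_a$ is analytic off a compact subset of $G$, and is bounded by $C\sum\delta^2/(\delta+|z-a|)\le C$. Hence $\delta\sum\alpha_a\le C\gamma(G)$. These terms have total $L^1$-norm at most $CM\gamma(G)$.

Thus $\limsup_{\delta\to0}\|\sum e_a\|_{L^1(X)}\le C/M+CM\gamma(G)$. Let $\gamma(G)\to0$ and then $M\to\infty$. ∎

## 5. Proof of Theorem C

Let $A\subset L^\infty(\mu)$ be a weak-star closed algebra containing $1$ and $z$. Let $(g_j)$ be dense in its preannihilator $A_\perp\subset L^1(\mu)$. Then $A$ is pure exactly when the sets $\{g_j\ne0\}$ cover $\mu$-almost every point.

Put $E=\bigcup_j\{\widehat{g_j\mu}\neq0\}$, a bounded set defined up to zero area. For every $g\in A_\perp$, the transform $\widehat{g\mu}$ vanishes a.e. off $E$.

**Lemma 5.1.** *The algebra $A$ is planar if and only if*
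$$\widehat{fg\mu}\ \widehat{h\mu}=\widehat{g\mu}\ \widehat{fh\mu}\quad\text{a.e.}\qquad(f\in A,\ g,h\in A_\perp). \tag{5.1}$$
*In that case $E=\{\lambda:I_\lambda\ne A\}$ up to zero area. Define $\rho f$ a.e. on $E$ by $f-\rho f(\lambda)\in I_\lambda$, and put $\rho f=0$ off $E$. Then*
$$\widehat{fg\mu}=\rho f\cdot\widehat{g\mu}\quad\text{a.e.}\qquad(f\in A,\ g\in A_\perp). \tag{5.2}$$

*Proof.* Suppose $A$ is planar and $g\in A_\perp$. For a.e. $\lambda$, the function $g/(\lambda-z)$ belongs to $L^1(\mu)$ and annihilates $I_\lambda$. If $I_\lambda=A$, then $\widehat{fg\mu}(\lambda)=0$ for all $f\in A$. Otherwise $A=\mathbb C\oplus I_\lambda$, and $f-c\in I_\lambda$ implies $\widehat{fg\mu}(\lambda)=c\,\widehat{g\mu}(\lambda)$. This proves (5.1), (5.2), and $E\subset\{I_\lambda\ne A\}$ up to zero area.

For the reverse inclusion we use Browder's argument. Let $I_\lambda\ne A$ and $\mu(\{\lambda\})=0$. Choose $g\in L^1(\mu)$ annihilating $I_\lambda$ with $\int g\,d\mu=1$. Then $\nu=(z-\lambda)g\mu$ annihilates $A$, and
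$$\pi\hat\nu(w)+1=\int\frac{w-\lambda}{w-z}\,g(z)\,d\mu(z).$$
The mean modulus of this function over $B(\lambda,r)$ is at most $C\int\min(1,r/|z-\lambda|)\,|g|\,d\mu$, which tends to $0$. So $E$ has area density one at $\lambda$. Lebesgue's density theorem gives the inclusion.

Conversely, assume (5.1) and let $f\in A$. There is a measurable $F$, vanishing off $E$, with $\widehat{fg\mu}=F\,\widehat{g\mu}$ for all $g\in A_\perp$. Iterating gives $\int|F|^n|\widehat{g\mu}|\,dm\le C_E\|f\|_\infty^n\|g\|_1$, so $|F|\le\|f\|_\infty$.

For smooth $\psi$, put $T_\psi f=\psi f-\widehat{F\bar\partial\psi}$. This function belongs to $A$, because for $g\in A_\perp$,
$$\int\psi fg\,d\mu=-\int\bar\partial\psi\,F\,\widehat{g\mu}\,dm=\int\widehat{F\bar\partial\psi}\;g\,d\mu .$$
Let $\mu(\{\lambda\})=0$. Choose smooth $0\le\psi_r\le1$, equal to $0$ near $\lambda$ and to $1$ off $B(\lambda,r)$, with $|\bar\partial\psi_r|\le C/r$. A direct computation gives
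$$T_{\psi_r}f=-\widehat{F\bar\partial\psi_r}(\lambda)+(z-\lambda)\,T_{\psi_r/(z-\lambda)}f\ \in\ \mathbb C+I_\lambda .$$
As $r\to0$, $T_{\psi_r}f\to f$ boundedly and pointwise off $\lambda$. Hence $A=\mathbb C+I_\lambda$. ∎

Isomorphisms preserve the ideals $I_\lambda$. Therefore **they preserve $E$ and intertwine the maps $\rho$.**

### Proof of C(1)

Let $A$ be planar. For a.e. $\lambda\in E$, the map $f\mapsto\rho f(\lambda)$ is a weak-star continuous character. So $\rho:A\to L^\infty(m|_E)$ is a contractive homomorphism. It is weak-star continuous by dominated convergence and the Krein–Šmulian theorem.

Suppose $A$ is also pure. Proposition 3.1, applied to each $\nu=g_j\mu$, gives $\|f\|_\infty\le\|\rho f\|_\infty$. Thus $\rho$ is a weak-star continuous isometry, hence an isomorphism onto a weak-star closed algebra $A'\subset L^\infty(m|_E)$.

The algebra $A'$ is planar, has the same set $E$, and its own map $\rho$ is the identity. Let $(k_j)$ be dense in $A'_\perp\subset L^1(m|_E)$, and put
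$$\Omega_A=\bigcup_j\{\hat k_j\ne0\}.$$
This set is quasi-open and equals $E$ up to zero area. After deleting a $\gamma$-null set, it is bounded.

By (5.2) for $A'$ and Lemma 2.3, $A'\subset\mathcal O_b(\Omega_A)$. Next choose a nest for which (2.2) holds for every $k_j$, and on which every $\hat k_j$ vanishes off $\Omega_A$. The functions $\hat\eta$ of Proposition 4.1 then annihilate every $k_j$, so they lie in $A'$. Hence $A'=\mathcal O_b(\Omega_A)$.

This weak-star closed algebra contains $H(\Omega_A)$ by Runge's theorem, and $H(\Omega_A)$ is weak-star dense in it by Proposition 4.1. Therefore
$$\rho(A)=\mathcal O_b(\Omega_A)=H^\infty(\Omega_A).\qquad∎ \tag{5.3}$$

**Lemma 5.2.** *Let $\Omega$ be bounded and quasi-open.*

*(a) If $k\in L^1(m|_\Omega)$ annihilates $H(\Omega)$, then $\hat k=0$ q.e. off $\Omega$.*

*(b) There are compact sets $L_i\subset\Omega$ and functions $k_i\in L^1(m)$ such that $k_i$ and $\hat k_i$ vanish off $L_i$, and $\Omega=\bigcup_i\{\hat k_i\neq0\}$ q.e. Each $k_i$ annihilates $R(L_i)$, and hence $H(\Omega)$.*

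*Proof.* (a) Suppose not, and take a common nest for $\Omega$ and for (Q). For some $n$ and some fourth root of unity $\zeta$, the compact set $\{z\in Y_n\setminus\Omega:\operatorname{Re}(\zeta\hat k)\ge1/n\}$ has positive capacity. Take $\eta$ on it from (T2). Then $\hat\eta\in H(\Omega)$ but $\int\hat k\,d\eta\ne0$, contradicting (2.2).

(b) Let $G$ be bounded and open with $\Omega\cup G$ open, and take $\sigma$ from Lemma 2.1. We first replace $\sigma$ by an integrable function.

Choose $\chi\in C_c^\infty$ equal to $1$ near $\overline G\cup\operatorname{spt}\sigma$ and supported in a closed disc $D$. Put $L=D\setminus G$ and
$$\nu=\bar\partial\big(\chi(\hat\sigma-1)\big)=\sigma+(\hat\sigma-1)\bar\partial\chi\,m .$$
Then $\sigma\ll|\nu|$, and both $\nu$ and $\hat\nu$ vanish off $L$. So $\nu$ annihilates $\operatorname{Rat}(L)$, and the planar algebra $R^\infty(L,|\nu|)$ is pure.

The isomorphism $\rho$ of this algebra fixes $\operatorname{Rat}(L)$. Use it to transfer the weak-star continuous functional $f\mapsto\int f\,d\sigma$. We obtain $k\in L^1(m|_L)$ with $\|k\|_1\le2\|\sigma\|$ and $\hat k=\hat\sigma=1$ on $G$.

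For $\varphi\in C_c^\infty(\Omega\cup G)$, the integrable function $\varphi k+(\hat k-1)\bar\partial\varphi$ has transform $\varphi(\hat k-1)$. Both vanish off the compact set $\operatorname{spt}\varphi\setminus G\subset\Omega$. For a suitable sequence of functions $\varphi$, the sets where these transforms are nonzero cover $\Omega\setminus\{\hat k=1\}$. By (2.1),
$$\gamma\{\hat k=1\}\le C\|k\|_1\le C\gamma(G).$$
Repeat the construction for a sequence of sets $G$ with $\gamma(G)\to0$. ∎

### Proof of C(2) and C(3)

Let $A=H^\infty(\Omega)$. For $\lambda\in\Omega$, difference quotients show that $H(\Omega)\subset\mathbb C+I_\lambda$, so $A=\mathbb C+I_\lambda$. As in Lemma 5.1, (5.1) then holds a.e. on $\Omega$. It holds a.e. off $\Omega$ by Lemma 5.2(a). So $A$ is planar.

By Lemma 5.2, $E=\Omega$ up to zero area. The map $\rho$ is the identity on $H(\Omega)$, hence on $A$. If $\Delta\subset\Omega$ and $L^\infty(m|_\Delta)\subset A$, then $\chi_\Delta\in I_\lambda$ for every $\lambda$. This gives $\chi_\Delta=\rho\chi_\Delta=0$, so $A$ is pure.

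Include the functions of Lemma 5.2(b) in the dense sequence defining $\Omega_A$. Then $\Omega_A=\Omega$ q.e., and (5.3) gives $A=\mathcal O_b(\Omega)$. This proves C(2), and also the "if" part of C(3).

Now suppose $H^\infty(\Omega_1)$ and $H^\infty(\Omega_2)$ are isomorphic. Since isomorphisms preserve $E$ and $\rho$, the sets agree up to zero area and the isomorphism is the identity. The functions of Lemma 5.2(b) for $\Omega_1$ therefore annihilate $H(\Omega_2)$. By Lemma 5.2(a), $\Omega_1\subset\Omega_2$ q.e. The reverse inclusion follows by symmetry. ∎

## 6. Proof of Theorem A

### The case $t\ge1$

Let $\mathcal G$ be the annihilator of $R^t(K,\mu)$ in the dual Lebesgue space. Then $A$ is the annihilator of $\mathcal G$ in $L^\infty(\mu)$. So $A$ is weak-star closed and $\mathcal G$ is $L^1$-dense in $A_\perp$. We take the dense sequence $(g_j)$ from $\mathcal G$. Clearly $A$ is a pure algebra.

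For $q\in\operatorname{Rat}(K)$ and $g\in\mathcal G$, difference quotients give $\widehat{qg\mu}=q\,\widehat{g\mu}$. Hence (5.1) holds for rational $f$ and $g,h\in\mathcal G$. Norm convergence of measures gives a.e. convergence of a subsequence of their transforms. So (5.1) extends first to $f\in A$ and then to $g,h\in A_\perp$. Thus $A$ is planar.

Theorem C, (5.2) and (5.3) now give A(1) and A(2), with $\Omega=\Omega_A$ and $\rho q=q$. The quasi-open set $\Omega\setminus K$ has zero area, so it is $\gamma$-null. We may therefore take $\Omega$ to be a Borel subset of $K$. Each $g_j\mu=\bar\partial\,\widehat{g_j\mu}$ is supported in $\overline\Omega$, so purity gives $\operatorname{spt}\mu\subset\overline\Omega$.

The limiting argument in the next lemma is modelled on [Y1, Lemma 6.7].

**Lemma 6.1.** *If $k\in\rho(A)_\perp$, $q_n\in\operatorname{Rat}(K)$ and $\|q_n\|_{L^t(\mu)}\to0$, then*
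$$\gamma\{z\in K:\operatorname{Re}\hat k(z)\ge1,\ |q_n(z)|\ge1\}\to0 .$$

*Proof.* Suppose not. Pass to a subsequence along which these capacities are bounded below. By (2.1), we may also arrange that the open sets
$$S_n=\bigcup_{j\le n}\{N(q_ng_j\mu)>1/n\}$$
satisfy $\gamma(S_n)\to0$. By (Q), there are $\varepsilon_i\to0$ and a closed set $Y$, with complement of arbitrarily small capacity, on which $\hat k*\phi_{\varepsilon_i}\to\hat k$ uniformly. By (T1), we may thus assume that the compact sets
$$X_n=\{z\in K\cap Y\setminus S_n:\operatorname{Re}\hat k(z)\ge1,\ |q_n(z)|\ge1\}$$
have capacity at least some $c_0>0$.

Take $\eta_n$ on $X_n$ from (T2). Choose $\varepsilon=\varepsilon_{i(n)}$ so small that $\operatorname{Re}\hat k*\phi_\varepsilon\ge\frac12$ on $X_n$, and $|q_n|\ge\frac12$ within distance $\varepsilon$ of $X_n$. Put $\theta_n=\eta_n*\phi_\varepsilon$. Then $\operatorname{Re}\int\hat k\,\theta_n\,dm\ge c_0$, while for $j\le n$,
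$$\int|\widehat{g_j\mu}|\,\theta_n\,dm\le2\int|\widehat{q_ng_j\mu}|*\phi_\varepsilon\,d\eta_n\le C\gamma(K)/n .$$

The smooth functions $h_n=\hat\theta_n$ are uniformly bounded. Along a subsequence, they converge weak-star to some $f$ in $L^\infty(\mu)$ and to some $F$ in $L^\infty(m)$. Passing to the limit in
$$\bar\partial\big(h_n\widehat{g_j\mu}\big)=h_ng_j\mu+\theta_n\widehat{g_j\mu}\,m$$
gives $\bar\partial(F\,\widehat{g_j\mu})=fg_j\mu$.

Since $F\,\widehat{g_j\mu}$ has compact support, it follows that $\int fg_j\,d\mu=0$ and $\widehat{fg_j\mu}=F\,\widehat{g_j\mu}$. Hence $f\in A$ and $\rho f=F|_\Omega$. But then
$$0=\int kF\,dm=\lim\int kh_n\,dm=-\lim\int\hat k\,\theta_n\,dm,$$
a contradiction. ∎

*Proof of A(3).* Up to a $\gamma$-null set, $\Omega$ is a countable union of quasi-open sets $V_j=\Omega\cap\{\operatorname{Re}\hat k_j>1\}$ with $k_j\in\rho(A)_\perp$. By Lemma 6.1 and homogeneity, there are numbers $\delta_n>0$ with this property: if $\|q_n\|_{L^t(\mu)}\le\delta_n$, then
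$$(V_1\cup\dots\cup V_n)\cap\{|q_n|\ge2^{-n}\}$$
lies in an open set $O_n$ of capacity less than $2^{-n}$.

Refine the nest $\big(\mathbb C\setminus\bigcup_{n\ge p}O_n\big)_p$ to a nest $(Y_p)$ on which the $V_j$ are relatively open and cover $\Omega$. A compact subset of $\Omega\cap Y_p$ lies in finitely many $V_j$. Therefore
$$\|q_n\|_{L^t(\mu)}\le\delta_n\ \text{ for all }n\quad\Longrightarrow\quad\sum q_n\text{ converges quasi-locally uniformly on }\Omega. \tag{6.1}$$

It follows that if $q_n\to f$ in $L^t(\mu)$, a subsequence converges quasi-locally uniformly to some $F\in\mathcal O(\Omega)$. Extending $F$ by zero, we get $\widehat{fg\mu}=F\,\widehat{g\mu}$ for all $g\in\mathcal G$. So $F$ depends only on $f$, does so linearly, and equals $\rho f$ when $f$ is bounded. Define $\rho f=F$. If $F=0$, then $fg=0$ for all $g\in\mathcal G$, and $f=0$ by purity. Thus $\rho$ is injective. ∎

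*Proof of A(4).* Let $U$ be the open set of abpe's. Each $f\in A$ determines an analytic function $\tilde f$ on $U$, the locally uniform limit of its rational approximants. For $\lambda\in U$, the functional $f\mapsto\tilde f(\lambda)$ is nonzero, weak-star continuous, and vanishes on $I_\lambda$. Hence $U\subset\Omega$ up to zero area, and $\tilde f=\rho f$ a.e. on $U$ by A(3). Thus $\bar\partial\varphi\in\rho(A)_\perp$ for every $\varphi\in C_c^\infty(U)$. By Lemma 5.2(a), $U\subset\Omega$ q.e.

For the converse, list the discs $B_n\subset\operatorname{int}K$ with rational centre and radius that are not contained in $U$. Choose $q_n$ with $\|q_n\|_{L^t(\mu)}\le\delta_n$ and $\sup_{B_n}|q_n|>1$. By (6.1), there is a nest $Y_p=\mathbb C\setminus G_p$, with every $\Omega\cup G_p$ open, such that $q_n\to0$ uniformly on compact subsets of each $\Omega\cap Y_p$.

Let $\lambda\in(\Omega\cap\operatorname{int}K)\setminus U$ and fix $p$. Take $r$ so small that $\overline{B(\lambda,r)}\subset(\Omega\cup G_p)\cap\operatorname{int}K$. There is an $n$ with $B_n\subset B(\lambda,r/2)$ and $|q_n|<1$ on $\overline{B(\lambda,r)}\cap Y_p$.

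By the maximum principle, a component of $\{|q_n|>1\}\cap B(\lambda,r)$ that meets $B_n$ reaches $\partial B(\lambda,r)$. This component lies in $G_p$. So $\gamma(G_p\cap B(\lambda,r))\ge r/8$ for every $p$ and all sufficiently small $r$. By Lemma 2.2, such points $\lambda$ form a $\gamma$-null set. ∎

### The case $0<t<1$

Duality is not available here. We use a change of density, an idea familiar from Nikishin–Maurey factorization.

For $W\in L^t(\mu)$ with $W\ge1$, put $\mu_W=W^{t-1}\mu$. This finite measure is equivalent to $\mu$, satisfies $\mu_W\le\mu$, and decreases as $W$ increases. By Hölder's inequality,
$$\int|u|^t\,d\mu\le\Big(\int|u|\,d\mu_W\Big)^t\Big(\int W^t\,d\mu\Big)^{1-t}. \tag{6.2}$$

**Claim.** *Given such a weight $W_0$ and countably many sequences $(u_{j,n})_n$ tending to $0$ in $L^t(\mu)$, there is a weight $W\ge W_0$ for which each sequence has a subsequence tending to $0$ in $L^1(\mu_W)$.*

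Indeed, pass to subsequences with $\int|u_{j,n}|^td\mu\le4^{-j-n}$, and put $W=W_0+\sum_{j,n}2^n|u_{j,n}|$. Then $W\in L^t(\mu)$ and $\int|u_{j,n}|\,d\mu_W\le2^{-n}\int W^td\mu$.

Let $U$ be the set of abpe's of $R^t(K,\mu)$. Apply the claim, starting from the weight $1$, to the following countable collection.

- For each $f_j$ in a countable $L^1(\mu)$-dense subset of $A$, take a sequence $q_n-f_j\to0$ in $L^t(\mu)$ with $q_n\in\operatorname{Rat}(K)$.
- For each rational disc $B\subset\operatorname{int}K$ not contained in $U$, take $q_n\in\operatorname{Rat}(K)$ with $q_n\to0$ in $L^t(\mu)$ and $\sup_B|q_n|\ge1$.

Together with (6.2), this gives a weight $W_0$ such that, for every $W\ge W_0$,
$$R^1(K,\mu_W)\cap L^\infty(\mu)=A,$$
and the set of abpe's of $R^1(K,\mu_W)$ is $U$.

These spaces are pure, and $L^\infty(\mu_W)=L^\infty(\mu)$ with the same weak-star topology. The case $t=1$ therefore gives A(1), A(2) and A(4), with one set $\Omega$ for all $W\ge W_0$.

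By the claim and (6.2), the spaces $R^1(K,\mu_W)$, $W\ge W_0$, form a directed family with union $R^t(K,\mu)$. Their maps $\rho$ are compatible, by A(3) for $t=1$. They therefore define an injective linear map on $R^t(K,\mu)$. One more application of the claim, to $q_n-f$, gives A(3). This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

**Necessity** (for all $t>0$). By A(4), we may take $U$ to be the set of abpe's. Suppose the locally compact set $\operatorname{int}K\setminus U$ has a compact component. By the Šura-Bura theorem, it then has a nonempty compact, relatively open subset $X$. A small neighbourhood $V$ of $X$ satisfies $\overline V\subset\operatorname{int}K$ and $\partial V\subset U$. The maximum principle gives $V\subset U$, a contradiction.

**Sufficiency.** By Lemma 2.2, we may change $\Omega$ on a $\gamma$-null set so that $\Omega\cap\operatorname{int}K=U$ and
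$$\gamma(B(\lambda,r)\setminus\Omega)=o(r)\qquad\text{for every }\lambda\in\Omega. \tag{7.1}$$

*Step 1: every $h\in H(\Omega)$ is a uniform limit of functions in $\operatorname{Rat}(K)$ on each compact $L\subset\Omega$.*

Let $V$ be a component of $\mathbb C\setminus L$ contained in $K$. We claim that $V\subset U$. If not, $V$ meets a component $S$ of $\operatorname{int}K\setminus U$. Since $S$ misses $\Omega$, we have $S\subset V$. Since $S$ is not compact, $\overline S$ contains a point $\lambda\in\partial K$. Then $\lambda\in\partial V\subset L\subset\Omega$.

Take $r$ so small that $S\not\subset B(\lambda,r)$, and let $O$ be any open set containing $B(\lambda,r)\setminus\Omega$. The open set $O\cup\{|z-\lambda|>r/2\}$ contains the connected set $S$. It therefore contains an arc from $B(\lambda,r/4)$ to a point outside $B(\lambda,r)$. An initial part of this arc lies in $O$ and has diameter at least $r/4$. So $\gamma(O)\ge r/16$, contradicting (7.1).

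Thus the union of $L$ with all such components $V$ is a compact subset of $\Omega$. Each component of its complement meets $\mathbb C\setminus K$. Runge's theorem completes Step 1.

*Step 2: construction of $\mu$.* Take $L_i$ and $k_i$ from Lemma 5.2(b). Choose $h_j\in H(\Omega)$ whose span is weak-star dense in $H^\infty(\Omega)$. For $j\le n$, choose $q_{j,n}\in\operatorname{Rat}(K)$ with $|q_{j,n}-h_j|<1/n$ on $L_1\cup\dots\cup L_n$. The function
$$W=1+\sup_{n}\max_{j\le n}|q_{j,n}-h_j|$$
is bounded on each $L_i$. Put
$$w=\sum_ic_i\,(|k_i|+\chi_{L_i}),\qquad\mu=w\,m,$$
where the $c_i>0$ are so small that $\int W^td\mu<\infty$. Then $\mu$ is equivalent to $m|_\Omega$.

Let $A=R^t(K,\mu)\cap L^\infty(\mu)$. By dominated convergence, $q_{j,n}\to h_j$ in $L^t(\mu)$. Since $A$ is weak-star closed, $H^\infty(\Omega)\subset A$.

Conversely, let $f\in A$, extended by zero off $\Omega$. Choose $q_n\in\operatorname{Rat}(K)$ tending to $f$ in $L^t(\mu)$ and a.e. on $\Omega$. Since $t\ge1$ and $|k_i|\le w/c_i$, we have $q_nk_i\to fk_i$ in $L^1(m)$. The identities $\widehat{q_nk_i}=q_n\hat k_i$ therefore give $\widehat{fk_i}=f\hat k_i$. By Lemma 2.3 and Theorem C(2), $f\in\mathcal O_b(\Omega)=H^\infty(\Omega)$.

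So $A=H^\infty(\Omega)$. This algebra is pure, hence so is $R^t(K,\mu)$. By uniqueness, its quasi-open set is $\Omega$. ∎

## 8. Two consequences

**Corollary 8.1 (Thomson's theorem for all $t>0$).** *Let $0<t<\infty$. Either $P^t(\mu)=L^t(\mu)$, or $P^t(\mu)$ has an analytic bounded point evaluation. If $P^t(\mu)$ is pure and $U$ is its set of abpe's, then the components of $U$ are simply connected. Moreover, evaluation on $U$ is injective on $P^t(\mu)$, and is an isomorphism of $P^t(\mu)\cap L^\infty(\mu)$ onto the algebra of all bounded analytic functions on $U$.*

*Proof.* Split off the largest summand $L^t(\mu|_\Delta)$ contained in $P^t(\mu)$. What remains is zero or pure, so we may assume purity.

Let $K$ be a closed disc containing $\operatorname{spt}\mu$ in its interior. Then $P^t(\mu)=R^t(K,\mu)$. Applying Theorem A also to a slightly smaller disc shows that $\Omega\subset\operatorname{int}K$ q.e. Hence $\Omega=U$ q.e., by A(4). By A(3), $\rho$ is the evaluation map. For a bounded open set $U$, the algebra $H^\infty(U)$ is the usual one. Simple connectivity follows from the maximum principle. ∎

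**Corollary 8.2.** *Let $A$ be a pure planar algebra, for example $R^t(K,\mu)\cap L^\infty(\mu)$ with $R^t(K,\mu)$ pure and $0<t<\infty$. Then the spectrum of every $f\in A$ is the essential range of $\rho f$ on $\Omega$ with respect to area.*

*Proof.* A zero-free element of $R(L)$ is invertible in $R(L)$. Hence $F\in\mathcal O_b(\Omega)$ is invertible in $\mathcal O_b(\Omega)$ exactly when it is bounded away from zero q.e., or equivalently a.e. Apply this to $\rho f-a$ for $a\in\mathbb C$. ∎

For $A=R^\infty(K,\mu)$, this recovers the main theorem of [Y2].
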